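# The semilinear damped wave and heat equations have the same lifespan

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the small-data lifespan of $u_{tt}+bu_t-\operatorname{div}(a\nabla u)=|u|^p$ equals that of $bv_t-\operatorname{div}(a\nabla v)=v^p$, up to a factor $1+o(1)$ in the size of the data. The coefficients are only bounded, measurable and uniformly positive. The domain may be any unbounded inner uniform domain, in any dimension. The proof rests on a pointwise diffusion phenomenon: a heavy-tailed time average of the damped wave propagator is positive, and is within a factor $1+\delta$ of the same average of the heat semigroup. We deduce a necessary and sufficient test for small-data global existence, and exact lifespan asymptotics. For example, in every smooth planar exterior domain with $p=2$, we get $\varepsilon\log\log T_\varepsilon\to4\pi/m$, where $m$ is the harmonic moment of the data.

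## 1. Introduction

We compare the problems
$$u_{tt}+b(x)u_t-\operatorname{div}(a(x)\nabla u)=|u|^p,\qquad (u,u_t)(0)=\varepsilon(u_0,u_1),\tag{W}$$
$$b(x)v_t-\operatorname{div}(a(x)\nabla v)=v^p,\qquad v(0)=\varepsilon g\ge0,\tag{H}$$
where $p>1$. Their lifespans are $T_W(\varepsilon),T_H(\varepsilon)\in(0,\infty]$.

### Known results

Linear damped waves behave like heat for large time. Abstract forms of this fact are in [CH, RTY, KLT]. Sobajima [S2] obtained an expansion to all orders for energy data, and [SW] gives an expansion for space-dependent damping. These are norm estimates. They do not transfer the positivity on which the theory of (H) rests, so the expectation that (W) behaves like (H) has been checked one geometry at a time. For $a=I$ and $b=1$ the best results are the following.

* In $\mathbb R^N$ the critical exponent is $1+2/N$ [TY, Z]. The order of $T_W$ is known below this exponent, and the order of $\log T_W$ is known at it [LiZ, IW, IO, LaZ]. These orders agree with those for (H) [LN], with unspecified constants.
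* In exterior domains, supercritical global existence is proved in [I, S1]. Upper lifespan bounds are proved in [IS1] for cones and in [IS2] for the exterior of a disc. The latter is $\exp\exp(C/\varepsilon)$ when $p=2$.
* Ikeda, Sobajima, Taniguchi and Wakasugi [ISTW] proved the matching lower bounds for *radial* solutions outside a *disc*. They ask whether, for $1<p\le2$, the quantity
$$\varepsilon^{p-1}\int_0^{T_W}\big[(1+t)(1+\log(1+t))\big]^{1-p}dt\tag{1.1}$$
has a limit as $\varepsilon\to0$.

For general self-adjoint operators and constant damping, [ITW] gives sufficient conditions for global existence, under restrictions on $p$ and on the dimension.

### Setting

Let $X$ be a connected Riemannian manifold, not necessarily complete, such as a domain in $\mathbb R^N$. It has volume $dx$, geodesic distance $d$, balls $B(x,r)$ and a base point $o$. Put
$$B_x=B(x,1),\qquad \omega(x,y)=1+d(x,y),\qquad \langle t\rangle=1+|t|.$$

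The symmetric matrix $a$ and the function $b$ are measurable, with $\Lambda^{-1}\le a,b\le\Lambda$. Put $\beta=1/b$ and $d\mu=b\,dx$. Let $L=-\beta\operatorname{div}(a\nabla\cdot)$ be the self-adjoint operator on $L^2(\mu)$ with form domain $\mathcal V=H_0^1(X)$ or $H^1(X)$. Let $P_t=e^{-tL}$, with kernel $P_t(x,y)$ relative to $\mu$.

We assume throughout that $\mathcal V\subset L^{2p}$. For the Dirichlet problem in a Euclidean domain this holds if $(N-2)p\le N$. Then (W) is locally well posed in $\mathcal H=\mathcal V\times L^2$, and $T_W$ is the maximal time of existence in $\mathcal H$. The time $T_H$ refers to bounded mild solutions.

Call $L$ **tempered** if there are $C,M\ge1$ and a measurable $\theta:X\to(0,C]$ such that:

* **(T1)** $\mu(B(x,r))\le Cr^M$ for $r\ge1$, and $\int_{B_x}\theta^2d\mu\ge1/C$;
* **(T2)** $P_t(x,y)\le Ct^{-M}\theta(x)\theta(y)e^{-d(x,y)^2/(Ct)}$ for $t\le1$;
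* **(T3)** $P_t(x,y)\ge C^{-1}t^{-M}\theta(x)\theta(y)$ for $t\ge\omega(x,y)^M$.

No sharp decay rate is assumed. The Dirichlet operator on every unbounded inner uniform domain is tempered (Section 7). So is, with $\theta=1$, any $L$ with two-sided Gaussian bounds, a doubling measure and $\mu(B_x)\asymp1$.

### Results

From now on $(u_0,u_1)\in\mathcal H$ and $0\le g\in L^\infty$ have bounded supports, $g\not\equiv0$, and $f=u_0+\beta u_1$.

**Theorem A (equality of lifespans).** *Let $L$ be tempered.*

1. *There is $C$ such that $T_W(\varepsilon)\ge T_H(C\varepsilon)$ for small $\varepsilon$.*
2. *Suppose that $f=g$, or more generally that for some $\alpha>0$, $C>1$ and all large $t$,*
$$|P_t(f-g)|\le Ct^{-1-\alpha}\int_t^{Ct}P_sg\,ds.\tag{D}$$
*Then for every $\delta\in(0,1)$ and all sufficiently small $\varepsilon$,*
$$T_H((1+\delta)\varepsilon)\le T_W(\varepsilon)\le T_H((1-\delta)\varepsilon).$$

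Infinite lifespans are allowed. Thus, under (D), the two equations have the same critical exponent and the same behaviour at that exponent.

Let $D(t)F$ solve the linear damped wave equation with data $(0,bF)$. Functions of $t\ge0$ are extended by zero, and $*$ is convolution in $t\in\mathbb R$. For operators, $|A|\le B$ means $|AF|\le B|F|$ for all $F$.

**Theorem B (pointwise diffusion phenomenon).** *Let $L$ be tempered and $0<\sigma\le\frac12$. There is a smooth probability density $k_1\asymp\langle t\rangle^{-1-\sigma}$ such that $k_\rho=\rho^{-1}k_1(\cdot/\rho)$ satisfies, for all large $\rho$ and all $t$,*
$$|k_\rho*D-k_\rho*P|\le C\rho^{-3/4}\,k_\rho*P,\qquad |k_\rho'*D|\le C\rho^{-3/4}\,k_\rho*P .$$

A domain in $\mathbb R^N$ is *inner uniform* if any two points $x,y$ are joined by a curve of length at most $Cd(x,y)$ whose points $z$ satisfy $\operatorname{dist}(z,\partial X)\ge c\min(d(z,x),d(z,y))$. Examples are exterior Lipschitz domains, Lipschitz cones and domains above Lipschitz graphs. An unbounded inner uniform domain carries a positive solution $h$ of $Lh=0$ that vanishes on the boundary. For $X=\mathbb R^N$ take $h=1$. Put
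$$m=\int(bu_0+u_1)h\,dx,\qquad \gamma(t)=\Big(t^{N/2}\sup_{B(o,\sqrt t)}h\Big)^{-1},\qquad I(T)=\int_1^T\gamma(t)^{p-1}dt .$$

**Theorem C.** *Let $X$ be $\mathbb R^N$ or an unbounded inner uniform domain in $\mathbb R^N$, with $\mathcal V=H^1_0$.*

1. *If $I(\infty)<\infty$, then $T_W(\varepsilon)=\infty$ for small $\varepsilon$.*
2. *If $I(\infty)=\infty$ and $m>0$, then $\varepsilon^{p-1}I(T_W(\varepsilon))\asymp1$ for small $\varepsilon$. In particular $T_W(\varepsilon)<\infty$.*
3. *Suppose in addition that $t\gamma(t)^{p-1}=o(I(t))$. Take any $g$ with $\int gh\,d\mu=m$, and put $\Gamma(t)=m^{-p}\int(P_tg)^ph\,dx$. Then*
$$(p-1)(\varepsilon m)^{p-1}\int_1^{T_W(\varepsilon)}\Gamma(t)\,dt\longrightarrow1 .$$

So the critical exponent in $\mathbb R^N$ is $1+2/N$ for all such measurable $a,b$. In a Lipschitz cone with $a=I$ it is $1+2/(N+\deg h)$, and the upper bounds of [IS1] are sharp.

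**Theorem D (exact constants).** *Let $a=I$, $b=1$ and $m>0$. Let $X$ be $\mathbb R^N$, or an exterior Lipschitz domain with $N\ge2$ and the Dirichlet condition. For a planar exterior domain normalize $h\sim\log|x|$ and put $\ell(t)=\frac12\log t$. Otherwise normalize $h\to1$ at infinity and put $\ell=1$. As $\varepsilon\to0$:*

1. *For a planar exterior domain and $p=2$,*
$$\varepsilon m\log\log T_W\to4\pi .$$
2. *In the other cases, for $p=1+2/N$,*
$$(\varepsilon m)^{2/N}\log T_W\to2\pi N(1+2/N)^{N/2}.$$
3. *For $1<p<1+2/N$,*
$$\varepsilon m\,T_W^{\frac1{p-1}-\frac N2}\big/\ell(T_W)\to\mathfrak m\in(0,\infty).$$
*Here $\mathfrak m$ is the supremum of those $\lambda$ for which $w\ge\lambda\mathcal G_t+\int_0^te^{(t-s)\Delta}w(s)^pds$ has a nonnegative, a.e. finite solution on $(0,1)\times\mathbb R^N$, and $\mathcal G_t$ is the Gauss kernel.*

For data of bounded support, Theorem D removes both symmetry assumptions of [ISTW] and shows that (1.1) converges. To our knowledge Theorems A(2), B and D are new even for the Laplacian on $\mathbb R^N$. For (H) on $\mathbb R^N$, a subcritical limit of this kind is due to Dickstein [Di]. Related parabolic integral tests are in [We, GHHS, RT]. We do not treat degenerate damping or data of unbounded support.

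**Method.** We extend the all-orders expansion of [S2] to rough noncommuting damping, with errors that decay like high powers of time and distance. By (T3) and the heavy tail of $k_\rho$, such errors are dominated pointwise by $k_\rho*P$. Jensen's inequality is then used twice. An averaged solution of (H) becomes a majorant for (W), and an averaged solution of (W) becomes a supersolution of (H).

## 2. Preliminaries

In Sections 2–6, $L$ is tempered. In Sections 2–4 constants do not depend on $\rho\ge1$ unless this is indicated.

**Time averages.** Let $k_1$ be the normalized convolution of $\langle t\rangle^{-1-\sigma}$ with a nonzero, nonnegative Schwartz function whose Fourier transform is supported in $[-1,1]$. Let $\phi_1$ be a real Schwartz function with $\hat\phi_1=1$ on $[-1,1]$ and $\operatorname{supp}\hat\phi_1\subset[-2,2]$. Put $\phi_r=r^{-1}\phi_1(\cdot/r)$, and write $k=k_\rho$, $\phi=\phi_\rho$. Then $k*\phi=k$ and
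$$k(t+s)\le C\langle s\rangle^{3/2}k(t).\tag{2.1}$$
For $r\ge\rho$, the function $e_r(t)=r^{-1}\langle t/r\rangle^{-2}$ satisfies
$$e_r+k*e_r\le Ck_r\le C(r/\rho)^\sigma k.\tag{2.2}$$
To bound $\int k(t-s)e_r(s)ds$ when $|t|\ge r$, split it at $|s|=|t|/2$.

**Space averages.** Put $n_0=M(M+12)$ and
$$SF(x)=\int\omega(x,y)^{-n_0}\theta(y)F(y)\,d\mu(y).$$
By (T1), $S1\asymp1$ and $\mu(B_x)\asymp1$. Also $Sg\ge c\,\omega(\cdot,o)^{-n_0}$. From (T3), and then (2.1), we get
$$\theta S\le C\int_0^\infty\langle s\rangle^{-12}P_s\,ds,\qquad (k*P)(t)\,\theta S\le C\,(k*P)(t).\tag{2.3}$$

Write $[F]_q(x)=\|F\|_{L^q(B_x)}$. The identity $F(z)=\int1_{B_y}(z)F(z)\mu(B_z)^{-1}d\mu(y)$ gives, for any operator $A$,
$$[AF]_{2p}(x)\le C\int\|1_{B_x}A1_{B_y}\|_{2\to2p}\,[F]_2(y)\,d\mu(y).\tag{2.4}$$
With (T2) it also gives
$$|P_1F(x)|\le C\theta(x)\int e^{-d(x,y)}[F]_2(y)\,d\mu(y).\tag{2.5}$$

**Weighted bounds.** Let $U(t)$ be the linear damped wave semigroup on $\mathcal H$. For bounded $\psi$ with $|\nabla\psi|\le\kappa\le1$, write $A^\psi=e^\psi Ae^{-\psi}$. We use the standard estimates
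$$\|P_t^\psi\|_{2\to2}\le e^{C\kappa^2t},\qquad\|P_t^\psi\|_{L^2\to\mathcal V}\le Ct^{-1/2}e^{Ct},\qquad\|U(t)^\psi\|_{\mathcal H\to\mathcal H}\le Ce^{Ct}.\tag{2.6}$$
The first two follow from Davies' method [Da], since the conjugated forms are uniformly bounded and quasi-coercive on $\mathcal V$. The third follows by differentiating $\int e^{2\psi}(u_t^2+a\nabla u\cdot\nabla u+u^2)dx$.

**Supersolutions.** A *supersolution with datum $g_0$ on $(0,T)$* is an a.e. finite function $V\ge0$ with $V\ge Pg_0+P*\beta V^p$ there. By monotone iteration, the solution of (H) lies below every supersolution. Comparison with an ODE gives $T_H(\varepsilon)\ge c\varepsilon^{1-p}$.

The next lemma uses the concave substitutions of [BCMR, BC].

**Lemma 1.** *For $\vartheta\in(0,1)$ there are $c,C>0$, depending only on $\vartheta,p,\Lambda$, with the following property. Suppose $0\le g_0\in L^2\cap L^\infty$ has a supersolution on $(0,T)$. Then the solution $v$ with datum $\vartheta g_0$ exists on $[0,(1+c)T)$, and there*
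$$v(t)\le C\min\big(P_tg_0,\ t^{-1/(p-1)}\big).$$

*Proof.* Assume $g_0\not\equiv0$, so that $y=Pg_0>0$. Let $V$ be the supersolution, $F=\beta V^p$ and $\bar v=y+P*F\le V$. Define $\delta$ by $\vartheta^{p-1}=(1-\delta)/(1+\delta)$, and put
$$\Phi(t,v,y)=\big(v^{1-p}+\delta y^{1-p}+(p-1)\delta t/\Lambda\big)^{-1/(p-1)}.$$
This function is concave and Lipschitz in $(v,y)$ and vanishes at the origin. Moreover $\Phi_v=(\Phi/v)^p$ and $\Phi_t=-\delta\Phi^p/\Lambda\ge-\delta\beta\Phi^p$.

Take bounded, boundedly supported $0\le F_n\uparrow F$, and let $v_n=y+P*F_n$. Evaluate $\Phi$ at $(t,v_n,y)$. Jensen's inequality and concavity give
$$(1-P_s)\Phi\ge\Phi_v(1-P_s)v_n+\Phi_y(1-P_s)y.$$
Dividing by $s$ and letting $s\to0$, we get $(\partial_t+L)\Phi\ge\Phi_t+\Phi_vF_n$ weakly.

Apply Duhamel's formula and let $n\to\infty$, using that $\Phi$ increases and $\Phi_v$ decreases in $v$. At $(t,\bar v,y)$ we have $\Phi_vF\ge\beta\Phi^p$, so
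$$\Phi\ge(1+\delta)^{-1/(p-1)}y+(1-\delta)P*\beta\Phi^p .$$
Hence $(1-\delta)^{1/(p-1)}\Phi$ is a supersolution with datum $\vartheta g_0$. This proves the bound up to time $T$. From time $T$, ODE comparison gives $v^{p-1}\le C/T$ up to $(1+c)T$. Therefore $v(t)\le CP_{t-T}v(T)$ on that interval. ∎

## 3. The linear propagator

Let $u_L$ be the linear solution with data $(u_0,u_1)$. Then
$$u_L=Df+\partial_tD\,\beta u_0,$$
and (W) reads $u=\varepsilon u_L+D*\beta|u|^p$. Decompose
$$D=P+E+R,\qquad E=\phi*(D-P).$$
Since $k*\phi=k$, we have $k*R=0$.

**Lemma 2 (high frequencies).** *For $Y\in\{D,P\}$, $t>0$ and every $n$,*
$$\|1_{B_x}(Y-\phi*Y)(t)1_{B_y}\|_{2\to2p}\le C_{n,\rho}(1+t^{-1/2})\langle t\rangle^{-n}\omega(x,y)^{-n}.$$
*The same bound therefore holds for $R$. Moreover,*
$$[(u_L-\phi*u_L)(t)]_{2p}(x)\le C_{n,\rho}\langle t\rangle^{-n}\omega(x,o)^{-n}.$$

*Proof.* For a linear solution let $\mathcal E=\int(u_t^2+a\nabla u\cdot\nabla u)dx$. We have
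$$\mathcal E'=-2\int bu_t^2dx,\qquad\frac d{dt}\int\big(uu_t+\tfrac12bu^2\big)dx=\int(u_t^2-a\nabla u\cdot\nabla u)dx .$$
So $U$ is bounded and $\mathcal E$ is integrable and nonincreasing. Thus $\mathcal E(t)\le C\langle t\rangle^{-1}$ for data of unit norm, and
$$\|U(t+s)-U(t)\|\le C\langle s\rangle\langle t\rangle^{-1/2}\qquad(s,t\ge0).$$

Put $\partial_*Y(t)=\int_0^\infty e^{-s}(Y(t+s)-Y(t))ds$. For $t>0$ the semigroup law gives
$$\partial_*^nU(t)=(\partial_*U(t/n))^n=O(\langle t\rangle^{-n/2}).$$
The spectral theorem gives $\|\partial_*^nP(t)\|_{L^2\to\mathcal V}\le C(1+t^{-1/2})\langle t\rangle^{-n}$. For $t<0$ both families are bounded and decay exponentially.

The symbol of $\partial_*$ is $i\tau/(1-i\tau)$. So $Y-\phi*Y$ is the convolution of $\partial_*^nY$ with the inverse Fourier transform of $(1-\hat\phi)((i\tau)^{-1}-1)^n$. That transform is $(-1)^n\delta_0$ plus a bounded, rapidly decreasing function, because all moments of $\delta_0-\phi$ vanish. This proves the decay in time.

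For the decay in space, write $d=d(x,y)$ and apply (2.6) with $\psi=\min(d(\cdot,y),d)$. This gives
$$\|1_{B_x}Y(s)1_{B_y}\|_{2\to2p}\le C(1+s^{-1/2})\min(1,e^{C_1s-d}).\tag{3.1}$$
If $d\le4C_1\langle t\rangle$, the decay in time suffices. Otherwise split the integral $\phi*Y(t)$ at $s=d/(2C_1)$. The first part and $Y(t)$ are controlled by $e^{-d/2}$. The second part is $O(d^{-n})$ for every $n$, by the decay of $\phi$.

The same proof applies to $u_L$, because its data have bounded support. ∎

Put $r(t)=\max(\rho,|t|^{4/5})$ and
$$\mathcal M(t)=r(t)^{-7/4}\int_0^\infty\Big\langle\frac{t-s}{r(t)}\Big\rangle^{-12}P_s\,ds .$$

**Proposition 3 (low frequencies).** *For large $\rho$ and all $t\in\mathbb R$, each of $|E(t)|$, $|\phi'*D(t)|$ and $|\phi'*P(t)|$ is at most $C\mathcal M(t)$. Moreover,*
$$\mathcal M(t)\le Cr(t)^{-1/4}\,k*P(t),\qquad k*\mathcal M\le C\rho^{-3/4}\,k*P.\tag{3.2}$$
*The inequalities (3.2) hold already between the scalar coefficients of $P_s$.*

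*Proof.* **Step 1: resolvents.** The Laplace transforms of $P$ and $D$ are
$$G_P(z)=(z+L)^{-1},\qquad G_D(z)=(\beta z^2+z+L)^{-1}.$$
Let $G$ be either one. Take $\operatorname{Re}z\ge0$, $0<|z|\le c$ and $\kappa=c|z|^{1/2}$, with $c$ small. The quadratic form of $(G^{-1})^\psi$ differs from $\|L^{1/2}F\|^2+z\|F\|^2$ by at most
$$C\kappa\|L^{1/2}F\|\|F\|+C(\kappa^2+|z|^2)\|F\|^2 .$$
Its modulus is therefore at least $\frac12(\|L^{1/2}F\|^2+|z|\|F\|^2)$. By Lax–Milgram, $\|G(z)^\psi\|_{2\to2}\le2/|z|$.

Let $J=(1+L)^{-1}$ and fix an integer $l>M+1$. We have
$$J^l=\frac1{(l-1)!}\int_0^\infty t^{l-1}e^{-t}P_t\,dt.$$
Use (T2) for $t\le1$. For $t>1$ write $P_t=P_1P_{t-1}$ and use (T2) and (2.6). This gives $|(J^l)^\psi F|\le C\theta\|F\|_2$. By duality, $\|(J^l)^\psi F\|_2\le C\|\theta F\|_1$.

A *word of order $q$* is a product $\Pi B\Pi'$ of the following kind. Each of $\Pi,\Pi'$ is a product of $l$ factors $J$ and bounded multiplication operators, so $|\Pi|,|\Pi'|\le CJ^l$. The factor $B$ is a product of factors $J$, bounded multiplication operators and at most $q$ resolvents $G(z)$.

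Take for $\psi$ truncated multiples of distance functions. The estimates above show that such a word has kernel at most $C|z|^{-q}\theta(x)\theta(y)e^{-\kappa d(x,y)}$. Consequently
$$|\Pi B\Pi'|\le C|z|^{-q-n_0/2}\,\theta S.\tag{3.3}$$

Let $\pi=1-z$ for $G_P$ and $\pi=1-z-\beta z^2$ for $G_D$. Then $G=J+J\pi G=J+G\pi J$, and hence
$$G=\sum_{j<2l}J(\pi J)^j+(J\pi)^lG(\pi J)^l.\tag{3.4}$$
A product of $q\ge2l$ resolvents and bounded multiplication operators is a finite sum of words of order $q$. To see this, apply the first identity $l$ times to the leftmost resolvent, and the second $l$ times to the rightmost.

**Step 2: admissible errors.** Fix $t$ and write $r=r(t)$. Since $|t|\le r^{5/4}$, we have $\langle s\rangle^{-12}\le Cr^{15}\langle(t-s)/r\rangle^{-12}$. By (2.3),
$$r^{-17}\Big(\theta S+\sum_{j=1}^{2l}J^j\Big)\le C\mathcal M(t).\tag{3.5}$$

**Step 3: replacing $\phi_\rho$ by $\phi_r$.** Suppose $r>\rho$, so that $r/|t|=r^{-1/4}$. For $Y\in\{D,P\}$ and $\nu\in\{0,1\}$,
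$$(\phi_\rho-\phi_r)^{(\nu)}*Y(t)=\frac1{2\pi}\int e^{it\tau}(i\tau)^\nu(\hat\phi_\rho-\hat\phi_r)(\tau)\,G_Y(i\tau)\,d\tau .$$
The integrand is supported in $1/r\le|\tau|\le2/\rho$. Insert (3.4) and integrate by parts $n$ times. A derivative of the cutoff costs at most $Cr$. A derivative of a resolvent raises the order of a word by one. By (3.3), the result is bounded by
$$C_n\,r^{-n/4}\,r^{1+n_0/2}\Big(\theta S+\sum_{j=1}^{2l}J^j\Big).$$
For large $n$ this is at most $C\mathcal M(t)$, by (3.5).

**Step 4: the expansion.** Let $Q_0=P$ and $Q_j=P*\beta Q_{j-1}$. Positivity gives $0\le Q_j(s)\le(\Lambda s)^jP_s/j!$. The identity $G_D=G_P-z^2G_P\beta G_D$ shows that
$$D-\sum_{j<n}(-1)^j\partial_t^{2j}Q_j$$
has Laplace transform $(-z^2)^n(G_P\beta)^nG_D$.

For large $n$ this transform tends to $0$ in norm as $z\to0$. By Step 1 it is dominated by $C|z|^{n-1-n_0/2}\theta S$. The convolution of the remainder with $\phi_r^{(\nu)}$ involves only frequencies $|\tau|\le2/r$. For large $n$ it is therefore at most $C\mathcal M(t)$, by (3.5).

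For the terms of the sum we have
$$|\phi_r^{(2j+\nu)}*Q_j(t)|\le Cr^{-1-\nu}\int_0^\infty\Big(\frac s{r^2}\Big)^j\Big\langle\frac{t-s}r\Big\rangle^{-12-j}P_s\,ds .$$
Since $s/r^2\le r^{-3/4}\langle(t-s)/r\rangle$, this is at most $C\mathcal M(t)$ unless $j=\nu=0$. The exceptional term is $\phi_r*P$, which cancels in $\phi_r*(D-P)$. This proves the three bounds.

**Step 5: proof of (3.2).** The first inequality follows from (2.2) and $\sigma\le\frac12$.

For the second, put $y=\langle(t-s)/r(t)\rangle$. Since $r$ is 1-Lipschitz, $r(s)\le y\,r(t)$. If $r(t)\ge2r(s)$, then $|t-s|\ge(r(t)/2)^{5/4}$, and so $r(t)\le Cy^4$. Thus always $r(t)\le Cy^4r(s)$ and $\langle(t-s)/r(s)\rangle\le Cy^5$. It follows that
$$r(t)^{-7/4}y^{-12}\le Cr(s)^{-3/4}e_{r(s)}(t-s).$$
Convolve in $t$ with $k$ and use (2.2). The result is at most
$$Cr(s)^{\sigma-3/4}\rho^{-\sigma}k(t-s)\le C\rho^{-3/4}k(t-s).\qquad∎$$

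**Proof of Theorem B.** We have $k*(D-P)=k*E$ and $k'*D=k*\phi'*D$. Apply Proposition 3. ∎

## 4. The linear solution

Put $\zeta(t,x)=k(t)\,\omega(x,o)^{-n_0}$. Let $\mathcal Z$ be the space of functions on $(0,\infty)\times X$ with
$$\|z\|_{\mathcal Z}=\sup_{t,x}\,[z(t)]_{2p}(x)/\zeta(t,x)<\infty .$$
Write $A\preceq B$ if $A\le B+z$ for $t>0$, with some $0\le z\in\mathcal Z$. The function $z$ may depend on $\rho$.

Split $P=P^0+P^1$, where $P^0=1_{t<1}P$. If $[F(t)]_2\le\zeta(t)$ for all $t\in\mathbb R$, then
$$\big\|P^0*|F|\big\|_{\mathcal Z}\le C,\qquad P^1*|F|\le C\,k*Pg.\tag{4.1}$$
The first bound follows from (2.1), (2.4) and (3.1). For the second, (2.5) gives $P_1|F(t)|\le Ck(t)\theta Sg$, and we apply (2.3).

Let $\bar f=g+|f|+|u_0|$. Taking for $F$ a constant multiple of $k(t)\bar f$ gives
$$k*P\bar f\preceq C\,k*Pg.\tag{4.2}$$

**Lemma 4.** *For large $\rho$ we have $|u_L|\preceq C\,k*Pg$. Suppose that (D) holds, $\sigma<\alpha$ and $\delta>0$. Then for all sufficiently large $\rho$,*
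$$Pg\preceq(1+\delta)\,k*Pg,\qquad|u_L|\preceq(1+\delta)\,k*Pg,\qquad(1-\delta)\,k*Pg\preceq k*u_L .$$

*Proof.* We have $\phi*u_L=\phi*Pf+Ef+\phi'*D\beta u_0$ and $|\phi|\le Ck$. Proposition 3 gives $|\phi*u_L|\le Ck*P\bar f$. Lemma 2 and (4.2) now give the first claim.

The restrictions of $u_L$ and $Pg$ to a bounded time interval lie in $\mathcal Z$, by (2.6), (T2) and the boundedness of $g$. So the first two displayed inequalities need only be checked for large $t$.

Fix $s_0$ and let $|s|\le s_0$. Proposition 3 and (2.1) give
$$|\phi*Pg(t)-\phi*Pg(t-s)|\le o(1)\,k*Pg(t)\qquad(t\to\infty).$$
By Lemma 2, the same bound holds for $P_tg-P_{t-s}g$, up to an error bounded in $\mathcal Z$. Integrate against $k(s)ds$ over $|s|\le s_0$, with $s_0$ large. This gives the first inequality.

Next write $u_L=Pg+\xi+\xi^\sharp$, where
$$\xi=P(f-g)+Ef+\phi'*D\beta u_0,\qquad\xi^\sharp=(u_L-\phi*u_L)-(P-\phi*P)f .$$
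Here $k*\xi^\sharp=0$ and $1_{t\ge1}\xi^\sharp\in\mathcal Z$. We estimate the terms of $\xi$.

* The last two terms are at most $C\mathcal M\bar f$. By (3.2), this is $o(1)\,k*P\bar f$ as $t\to\infty$. Its convolution with $k$ is at most $C\rho^{-3/4}k*P\bar f$.
* For large $t_0\ge\rho$, condition (D) gives
$$1_{t\ge t_0}|P_t(f-g)|\le C\int_{t_0}^\infty s^{-\alpha}e_s(t-s)P_sg\,ds.$$
By (2.2), both this function and its convolution with $k$ are at most $Ct_0^{\sigma-\alpha}\,k*Pg$.
* The function $k*(1_{t<t_0}|P(f-g)|)$ lies in $\mathcal Z$, by (2.1) and (3.1).

Take $\rho$ large, then $t_0$ large, and use (4.2). This gives the other two inequalities. ∎

## 5. The lower bound in Theorem A

Assume (D), fix $\sigma<\min(\alpha,\frac12)$, and let $\lambda>1$. We show that $T_W(\varepsilon)\ge T_H(\lambda^3\varepsilon)$ for small $\varepsilon$. Choose $\delta>0$ with $(1+\delta)^3<\min(\lambda,\lambda^{p-1})$, and fix a large $\rho$.

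Condition (D) is used only through
$$|u_L|\le(1+\delta)\,k*Pg+z,\qquad z\in\mathcal Z.\tag{5.1}$$
By Lemma 4, (5.1) holds for arbitrary data after $g$ is replaced by $Cg$. So the argument also proves part 1 of Theorem A.

Take a finite $T$ with $c\varepsilon^{1-p}\le T<T_H(\lambda^3\varepsilon)$. Below, $o(1)$ refers to $\varepsilon\to0$ and is uniform in $T$.

**Splitting the propagator.** We have $|P+E|\le P+C\mathcal M$. Write the part of $P+C\mathcal M$ that involves $P_s$ with $s\ge1$ as $K(t)P_1$. Thus $K(t)$ is obtained from that part by replacing $P_s$ with $P_{s-1}$. By (3.2) and (2.1), for large $\rho$,
$$k*KP_1\le(1+\delta)\,k*P,\qquad k*K\le C\,k*P,\qquad K(t)1\le C.\tag{5.2}$$
The remaining part is at most $R'(t)=P^0(t)+C\langle t\rangle^{-3}\int_0^1P_s\,ds$. Therefore
$$|D(t)F|\le K(t)P_1|F|+|R(t)F|+R'(t)|F|.\tag{5.3}$$
By Lemma 2 and (3.1), for every $n$,
$$\|1_{B_x}R(t)1_{B_y}\|_{2\to2p}+\|1_{B_x}R'(t)1_{B_y}\|_{2\to2p}\le C_n(1+t^{-1/2})\langle t\rangle^{-3}\omega(x,y)^{-n}.\tag{5.4}$$

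**The majorant.** By Lemma 1, the solution of (H) with datum $\lambda^2\varepsilon g$ exists up to $T'=(1+c)T$. Divide it by $\lambda$ and continue it after $T'$ by the linear flow. The resulting function satisfies
$$v=\lambda\varepsilon Pg+\lambda^{p-1}P*\beta F,\qquad F=1_{[0,T')}v^p .$$
Also $v\le C\varepsilon$ everywhere, and $v\le CT^{-1/(p-1)}$ for $t\ge T'$. Hence, for $t\le T$,
$$k*(1_{t\ge T'}v)\le\eta:=CT^{-\frac1{p-1}-\sigma}.$$
Note that $\eta=o(\varepsilon)$ and $T\eta^p=o(\eta)$.

Put $W=k*v+\eta$, so that $W\le C\varepsilon$. Jensen's inequality gives
$$W^p\le(1+\delta)\,k*F+C\eta^p\qquad\text{on }[0,T].\tag{5.5}$$

For small $\varepsilon$ we have $v_t+Lv\le v$ when $t>0$. Hence $v\le eP_1v(\cdot-1)+C\varepsilon P^0g$. Convolve with $k$, and use (2.1), (4.1) and $P_1\le CS$. This gives
$$[W]_2\le C(SW+\varepsilon\zeta).\tag{5.6}$$

**Bootstrap.** Put
$$w=(|u|-W)_+,\qquad Z=A\varepsilon\zeta+\varepsilon^{(p-1)/2}SW.$$
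Here $A\ge4\|z\|_{\mathcal Z}$ is fixed so that $2[u_0]_{2p}\le A\zeta(0)$. We have $0<\inf Z\le\sup Z\le C\varepsilon$. By (2.1) and the definition of $S$,
$$Z(s,y)\le C\langle t-s\rangle^{3/2}\omega(x,y)^{n_0}Z(t,x).\tag{5.7}$$

The function $t\mapsto\sup_x[w(t)]_{2p}/Z(t)$ is continuous, and is at most $\frac12$ at $t=0$. Suppose it is at most $1$ on $[0,t]$, where $t<\min(T,T_W)$. All sources below are restricted to $[0,t]$.

We have $|u|^p\le(1+\delta)W^p+Cw^p$. From (2.5), (5.7) and $(SW)^p\le CS(W^p)$,
$$P_1w^p\le C\theta Z^p\le C\theta S\big(\varepsilon^pk\,g+\varepsilon^{p(p-1)/2}W^p\big).$$
Combining this with (5.2), (5.5) and (2.3), we find
$$KP_1*\beta|u|^p\le\big((1+\delta)^3+o(1)\big)\,k*P*\beta F+o(\varepsilon)\,k*Pg+CT\eta^p .$$
By the choice of $\delta$, for small $\varepsilon$,
$$(1+\delta)\varepsilon\,k*Pg+KP_1*\beta|u|^p\le W .$$
Duhamel's formula, (5.1) and (5.3) now give
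$$w(t)\le\varepsilon z(t)+\int_0^t\Big(\big|R(t-s)\beta|u(s)|^p\big|+R'(t-s)\beta|u(s)|^p\Big)ds .$$
By (5.6),
$$[|u|^p]_2\le C\varepsilon^{p-1}[W]_2+CZ^p\le o(1)Z.$$
So (2.4), (5.4) and (5.7) yield
$$[w(t)]_{2p}\le\tfrac14A\varepsilon\zeta(t)+o(1)Z(t)\le\tfrac12Z(t).$$

By continuity, $[u(t)]_{2p}\le C\varepsilon$ for all $t<\min(T,T_W)$. A Lipschitz cutoff gives $[u]_{2p}(x)\le C\|u\|_{H^1(B(x,2))}$. Therefore
$$\big\||u|^p\big\|_2^2\le C\int[u]_{2p}^{2p}\,d\mu\le C\int[u]_{2p}^2\,d\mu\le C\|u\|_{\mathcal V}^2 .$$
By Gronwall's inequality the $\mathcal H$-norm stays bounded on this interval. Hence $T_W\ge T$. ∎

## 6. The upper bound in Theorem A

Let $\vartheta\in(0,1)$, and let $c$ be the constant of Lemma 1. We show that $T_W(\varepsilon)\le T_H(\vartheta^2\varepsilon)$ for small $\varepsilon$. Put $p'=p/(p-1)$. Choose $c_0,\delta>0$ with
$$(1+c)(1-2c_0)\ge1,\qquad(1-3\delta)^{p'}\ge\vartheta.$$
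Fix $\rho$ so large that Lemma 4 applies and $C\rho^{-3/4}\le\delta$ in Theorem B.

Let $T<T_W(\varepsilon)$. We must show that $T\le T_H(\vartheta^2\varepsilon)$. Since $T_H(\vartheta^2\varepsilon)\to\infty$, we may assume that $T$ is large.

Let $\chi(t)=\chi_0(t/T)^{2p'}$, where $0\le\chi_0\le1$ is smooth, equals $1$ on $[0,1-c_0]$ and vanishes on $[1,\infty)$. Then
$$\chi u=\varepsilon u_L+D*\big[\beta\chi|u|^p+(\chi'-\beta\chi'')u+\partial_t(2\beta\chi'u)\big].$$
The functions $\chi',\chi''$ are supported in $\mathcal I=[(1-c_0)T,T]$ and are bounded by $CT^{-1}\chi^{1/p}$.

Put $V=k*(\chi u)$. Theorem B and Young's inequality give
$$V\ge\varepsilon\,k*u_L+(1-2\delta)\,k*P*\beta\chi|u|^p-CT^{-p'}\,k*P*1_{\mathcal I}.$$
We have $P*1_{\mathcal I}\le T\,1_{t\ge(1-c_0)T}$. So for $t\le T_1=(1-2c_0)T$, the last term has size at most $\eta=CT^{-\frac1{p-1}-\sigma}$. Jensen's inequality gives $k*(\chi|u|^p)\ge|V|^p$.

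By Lemma 4 there is $0\le z_0\in\mathcal Z$, independent of $\varepsilon$ and $T$, such that on $(0,T_1)$,
$$V+\eta+\varepsilon z_0\ge(1-3\delta)\varepsilon Pg+\delta\varepsilon\,k*Pg+(1-2\delta)\,P*\big(\beta1_{t>0}|V|^p\big).\tag{6.1}$$

It remains to absorb $\eta$ and $z_0$. By (4.1), $\|P^0*z^p\|_{\mathcal Z}\le C\|z\|_{\mathcal Z}^p$ for $z\ge0$. So for a small fixed $c_1>0$, monotone iteration gives a solution $0\le z\in\mathcal Z$ of
$$z=z_0+c_1P^0*z^p .$$
On $(0,T_1)$ put $\tilde V=|V|+2\eta+\varepsilon z$. Then
$$\tilde V^p\le(1+\delta)|V|^p+C(\eta^p+\varepsilon^pz^p).$$
For large $T$ and small $\varepsilon$, (4.1) gives
$$CP*\beta(\eta^p+\varepsilon^pz^p)\le\eta+c_1\varepsilon P^0*z^p+\delta\varepsilon\,k*Pg .$$
Together with (6.1), this gives
$$\tilde V\ge(1-3\delta)\big(\varepsilon Pg+P*\beta\tilde V^p\big).$$
Thus $(1-3\delta)^{1/(p-1)}\tilde V$ is a supersolution with datum $\vartheta\varepsilon g$ on $(0,T_1)$. Lemma 1 gives $T_H(\vartheta^2\varepsilon)\ge(1+c)T_1\ge T$. This completes the proof of Theorem A. ∎

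## 7. Proofs of Theorems C and D

### Heat kernels in inner uniform domains

We use the following results of Gyrya and Saloff-Coste [GS, Chapters 4 and 5]. They apply to the Harnack-type Dirichlet form $\int a\nabla F\cdot\nabla F\,dx$ on $L^2(\mathbb R^N,b\,dx)$, with $a,b$ extended outside $X$ by $I$ and $1$. For $X=\mathbb R^N$ they are the classical theorems of Aronson and Moser.

* The function $h$ satisfies $P_th=h$, and $\mathrm{Vol}(x,r)=\int_{B(x,r)}h^2d\mu$ is doubling.
* The kernel $\tilde P_t(x,y)=P_t(x,y)/(h(x)h(y))$ is bounded above and below by
$$C\,\mathrm{Vol}(x,\sqrt t)^{-1/2}\,\mathrm{Vol}(y,\sqrt t)^{-1/2}e^{-c\,d(x,y)^2/t},$$
with different constants in the two bounds.
* This kernel satisfies the parabolic Harnack inequality. Hence, for some $\alpha>0$ and all $d(y,y')\le\sqrt t$,
$$|\tilde P_t(x,y)-\tilde P_t(x,y')|\le C\big(d(y,y')/\sqrt t\big)^{2\alpha}\tilde P_{2t}(x,y).\tag{7.1}$$

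Since $P_t(y,y)\le Ct^{-N/2}$, the lower bound and doubling give
$$\mathrm{Vol}(x,r)\asymp r^N\sup_{B(x,r)}h^2.$$
So $\theta=h/\mathrm{Vol}(\cdot,1)^{1/2}$ is bounded. Conditions (T1)–(T3) follow from doubling and the two-sided bound, so $L$ is tempered.

The same facts give, for $t\ge1$,
$$P_tg\le C\gamma(t)e^{-c\,d(\cdot,o)^2/t},\qquad\int e^{-c\,d(\cdot,o)^2/t}h\,dx\le\frac C{\gamma(t)},\qquad\int_{B(o,\sqrt t)}hP_tg\,dx\ge c.\tag{7.2}$$
The second estimate holds for every $c>0$. These bounds and Hölder's inequality give $\int(P_tg)^ph\,dx\asymp\gamma(t)^{p-1}$.

If $m>0$, choose $g$ with $\int gh\,d\mu=m=\int fh\,d\mu$. By (7.1) and the two-sided bound, for large $t$ and a large fixed $C_2$,
$$|P_t(f-g)|\le Ct^{-\alpha}h\,\tilde P_{2t}(\cdot,o)\le Ct^{-\alpha}P_sg\qquad(C_2t\le s\le2C_2t).$$
So (D) holds. By Theorem A and monotonicity, it suffices to prove Theorems C and D with $T_H$ in place of $T_W$.

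### Proof of Theorem C

Let $v$ solve (H). Put
$$\Theta(t)=\int_0^t\|v(s)\|_\infty^{p-1}ds,\qquad y(t)=\int v(t)h\,d\mu.$$
Then $y'=\int v^ph\,dx$, and for $s\le t$,
$$P_{t-s}v(s)\le v(t)\le e^{\Lambda(\Theta(t)-\Theta(s))}P_{t-s}v(s).\tag{7.3}$$

**Parts 1 and 2.** Taking $s=0$ gives $\Theta'e^{-(p-1)\Lambda\Theta}\le\|\varepsilon P_tg\|_\infty^{p-1}$. Therefore
$$1-e^{-(p-1)\Lambda\Theta(t)}\le C\varepsilon^{p-1}(1+I(t))\qquad(t\ge1).\tag{7.4}$$
If $T_H<\infty$, then $\Theta\to\infty$ at $T_H$, so $\varepsilon^{p-1}(1+I(T_H))\ge c$. This proves part 1 and the lower bound in part 2.

By Lemma 1, the solution with datum $\varepsilon g/2$ lies between $\varepsilon Pg/2$ and $C\varepsilon Pg$ on $[0,T_H(\varepsilon))$. Integrating its Duhamel formula against $h$ gives $\varepsilon^pI(T_H)\le C\varepsilon$. This is the upper bound.

**Part 3.** Suppose that $v\le A\varepsilon Pg$ on $[0,T]$, where $1\le T<T_H(\varepsilon)$ and $A$ is independent of $\varepsilon$. We claim that
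$$(\varepsilon m)^{1-p}-y(T)^{1-p}=(p-1)\int_1^T\Gamma+o(\varepsilon^{1-p}),\qquad\log\frac{y(T)}{\varepsilon m}\ge c\,\Theta(T)-o(1),\tag{7.5}$$
with $c$ independent of $A$.

By part 2 and the hypothesis, $\varepsilon^{p-1}t\gamma(t)^{p-1}\to0$ uniformly on $[1,T]$. Fix $\eta\in(0,\frac12)$ and let $s=\eta t\ge1$. Then $\Theta(t)-\Theta(s)=o(1)$. By (7.3),
$$v(t)=(1+o(1))P_{t-s}v(s),\qquad y(t)=(1+o(1))y(s).$$

The function $\xi=v(s)-y(s)P_sg/m$ satisfies $\int\xi h\,d\mu=0$ and $|\xi|\le A\varepsilon P_sg$. Put $\varrho=d(x',o)/\sqrt t$. We have
$$h(x)\,|\tilde P_{t-s}(x,x')-\tilde P_{t-s}(x,o)|\le C\gamma(t)\varrho^{2\alpha}\langle\varrho\rangle^C .$$
For small $\varrho$ this follows from (7.1). For other $\varrho$ it follows from the Gaussian bound and doubling. Integrating against $|\xi|h\,d\mu$ gives $\|P_{t-s}\xi\|_\infty\le C_A\eta^\alpha\varepsilon\gamma(t)$. Hence
$$\|v(t)-y(t)P_tg/m\|_\infty\le C_A(\eta^\alpha+o(1))\,\varepsilon\gamma(t)\qquad(1/\eta\le t\le T).$$

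Since $\varepsilon m\le y\le A\varepsilon m$, (7.2) now gives
$$|y'-y^p\Gamma|\le C_A(\eta^\alpha+o(1))\,y^p\Gamma.$$
For small $\eta$ and $\varepsilon$ we also get $\|v\|_\infty\le Cy\gamma$, with $C$ independent of $A$. Therefore $y'/y\ge c\,\Theta'$. The interval $[0,1/\eta]$ contributes only to the error terms in (7.5). Integrate, and let $\varepsilon\to0$ and then $\eta\to0$. This proves (7.5).

By Lemma 1, we may apply (7.5) to the solution with datum $\vartheta\varepsilon g$, with $T=T_H(\varepsilon)$. This gives
$$\limsup_{\varepsilon\to0}\,(p-1)(\varepsilon m)^{p-1}\int_1^{T_H}\Gamma\le\vartheta^{1-p}.$$
Next apply (7.5) to $v$ at the time $T$ when $\Theta(T)=n$. By (7.3) we may take $A=e^{\Lambda n}$. This shows that the lower limit is at least $1-e^{-c(p-1)n}$. Let $\vartheta\to1$ and $n\to\infty$. ∎

### Proof of Theorem D

Here $\gamma(t)\asymp t^{-N/2}/\ell(t)$ for $t\ge2$. Define
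$$w_T(t,x)=m^{-1}T^{N/2}\ell(T)\,P_{Tt}g(\sqrt T x),$$
extended by zero. We claim that $w_T(t)\to\mathcal G_t$ as $T\to\infty$, for $x\ne0$ and with Gaussian domination.

This is clear if $X=\mathbb R^N$. Otherwise, (7.2) and interior estimates give subsequential limits $w$ that solve the heat equation off $x=0$ and satisfy $w\le Ct^{-N/2}e^{-c|x|^2/t}$. The singularity at $x=0$ is removable, since $N\ge2$. Conservation of the $h$-moment gives
$$\int w_T(t,x)\,\frac{h(\sqrt Tx)}{\ell(T)}\,dx=1,$$
so $\int w(t)\,dx=1$ by dominated convergence. Hence $w(t)\to\delta_0$ as $t\to0$, and $w(t)=\mathcal G_t$. This proves the claim.

**Parts 1 and 2.** The claim gives
$$\Gamma(T)\sim p^{-N/2}(4\pi T)^{-N(p-1)/2}\,\ell(T)^{1-p}.$$
In part 1 this equals $(4\pi T\log T)^{-1}$. In part 2 it equals $p^{-N/2}(4\pi T)^{-1}$. Theorem C(3) gives the stated limits.

**Part 3.** Let $T=T_H(\varepsilon)$. By Theorem C(2),
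$$\mathfrak m_\varepsilon:=\varepsilon m\,T^{\frac1{p-1}-\frac N2}/\ell(T)\asymp1.$$
Pass to a sequence along which $\mathfrak m_\varepsilon\to\mathfrak m_*$. We show that $\mathfrak m_*=\mathfrak m$. Rescale solutions by $v\mapsto T^{1/(p-1)}v(Tt,\sqrt Tx)$. This turns $\varepsilon Pg$ into $\mathfrak m_\varepsilon w_T$.

By Lemma 1, the rescaled solutions with data $\vartheta\varepsilon g$ are at most $Ct^{-1/(p-1)}$ on $(0,1)$. In the exterior case the rescaled Dirichlet kernels converge to the Gauss kernel off the origin, because a point is polar. By Fatou's lemma, the lower limit of these solutions is a finite supersolution with datum $\vartheta\mathfrak m_*\delta_0$. Letting $\vartheta\to1$ gives $\mathfrak m_*\le\mathfrak m$.

Suppose that $\lambda^3\mathfrak m_*<\mathfrak m$ for some $\lambda>1$. After a time shift, the datum $\lambda^3\mathfrak m_*\mathcal G_\eta$ has a supersolution on $(0,1-\eta)\times\mathbb R^N$. For small $\eta$, Lemma 1 shows that the whole-space solution $w_1$ with datum $\lambda^2\mathfrak m_*\mathcal G_\eta$ is bounded on $[0,1]$. For small $\eta'>0$, the function $\bar w=w_1/\lambda+\eta'(1+t)$ satisfies
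$$\bar w_t-\Delta\bar w=\lambda^{p-1}(w_1/\lambda)^p+\eta'\ge\bar w^p\qquad\text{on }[0,1].$$

By (7.4), $\Theta(\eta T)\le C\eta^{1-N(p-1)/2}+o(1)$ for small $\eta$. Also
$$w_T(\eta)\le e^{\eta\Delta/2}w_T(\eta/2)=\mathcal G_\eta+o(1)$$
uniformly in $x$. So by (7.3), for small $\eta$ and then small $\varepsilon$, the rescaled solution with datum $\varepsilon g$ lies below $\bar w(0)$ at time $\eta$. By comparison it stays bounded until time $1+\eta$. This contradicts $T=T_H(\varepsilon)$. Hence $\mathfrak m_*=\mathfrak m$, and in particular $0<\mathfrak m<\infty$. ∎
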